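\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\side}{\operatorname{side}}

\begin{document}
\title{Weighted Aztec Diamonds in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized domino-shuffling finds the weight-sum and the edge-inclusion probabilities of a weighted Aztec diamond of order $n$ in about $n^3$ steps. Determinant methods use fewer arithmetic operations, but they use them on long numbers, because the Kasteleyn matrix can be exponentially ill-conditioned. We show that for every weighting by numbers in $[1/W,W]$, both problems can be solved to accuracy $\varepsilon$ in $n^{8/3}\log^{O(1)}(nW/\varepsilon)$ bit operations. No periodicity, randomness or conditioning is assumed. The algorithm finds a gauge in which the Kasteleyn matrix is well-conditioned, using about $n^{2/3}$ low-precision computations whose average cost is nearly linear in the size of the graph.
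\end{abstract}

\section{Introduction}

\subsection{Background}

Give each edge of the Aztec diamond graph $A_n$ a positive weight, and give each perfect matching the product of the weights of its edges. The \emph{weight-sum} $Z$ is the total weight of the matchings. The \emph{inclusion probability} of an edge is the fraction of $Z$ that comes from matchings containing it.

Propp \cite{Pr}, building on \cite{EKLP}, \cite{Ci} and unpublished work of Ionescu, showed that generalized domino-shuffling computes $Z$ and all the inclusion probabilities, and generates a random matching, in $O(n^3)$ arithmetic operations. He noted that this count unrealistically ignores the length of the numbers, and that it agrees with the bound for Wilson's determinant algorithm \cite{Wi}, the fastest then known. The input consists of only $4n^2$ numbers. This article beats the cubic bound for the first two problems, with the length of the numbers taken into account.

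\begin{theorem}
Let $W\ge2$ and $0<\varepsilon<1/2$, and let the edges of $A_n$ have weights in $[1/W,W]$, given in binary. There is a randomized algorithm that uses
$$n^{8/3}\log^{O(1)}(nW/\varepsilon)$$
bit operations and, with probability at least $1-\varepsilon$, returns $Z$ to within a factor $1\pm\varepsilon$ and every edge-inclusion probability to within $\pm\varepsilon$.
\end{theorem}

We do not obtain a faster algorithm for random generation; see section 8.

\subsection{An example}

Give $A_1$ the weights $1,t,1,t$, with $t$ small and with both edges of weight $t$ at the same vertex. The Kasteleyn matrix and its inverse are
$$K=\begin{pmatrix}1&-t\\1&t\end{pmatrix},\qquad
K^{-1}=\frac12\begin{pmatrix}1&1\\-1/t&1/t\end{pmatrix}.$$
Multiplying the second column of $K$ by $1/t$ removes the large entries of the inverse and leaves the random matching unchanged. A rescaling of this kind is called a \emph{gauge}. Notice that the right factors are the sizes of the rows of $K^{-1}$.

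We will see that this recipe works for every $n$, after a tiny random change in the weights. The trouble is that the rows of $K^{-1}$ can differ in size by factors exponential in $n$, so that computing them with short numbers seems to require the very gauge we are looking for. A low-precision computation corrects the logarithm of the gauge by only a polylogarithmic amount, and about $n$ such corrections would bring us back to $n^3$. We will get by with about $n^{2/3}$ of them.

\subsection{Comparison with earlier algorithms}

Let $\omega$ be the exponent of matrix multiplication. Nested dissection \cite{LRT} evaluates Kasteleyn's determinant \cite{Ka} in $n^{\omega+o(1)}$ arithmetic operations (see Yuster \cite{Yu}), and Curticapean and Wang \cite{CW} have shown that this is optimal for algebraic algorithms on weighted grids. Exact arithmetic, however, needs numbers with about $n^2$ digits, and even numbers with $n$ digits would cancel the gain. The reduction step of shuffling involves no subtraction, so short floating-point numbers suffice for it. We know of no published bound below $n^3$ on the bit cost of approximating $Z$ for general weights.

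Several ingredients come from elsewhere. The existence of well-conditioned scalings is the subject of work of Bauer \cite{Ba} and Rump \cite{Ru}. Cheung and Cucker \cite{CC} showed that random perturbation makes sparse systems componentwise well-conditioned; Lemma \ref{generic} is a relative of this that holds for all minors at once. The exponent $2/3$ comes from the acceleration method of Monteiro and Svaiter \cite{MS}, in the ``ball oracle'' form of Carmon et al.\ \cite{C1} and with the damping rule of \cite{C2}. Low-rank compression inside nested dissection is familiar from fast solvers for elliptic equations \cite{Ha,XCGL}.

To make these tools apply to an arbitrary weighting we prove three things:
\begin{itemize}
\item one regularized linear solve can play the part of a ball oracle;
\item some good gauge has size about $n$ in a Euclidean norm that dominates the supremum norm, up to logarithms;
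\item total positivity supplies the low ranks that ellipticity supplies in the classical setting.
\end{itemize}

\subsection{Overview of article}

Section 2 describes the search for a gauge, and section 3 describes the subroutine it calls, the \emph{probe}. Sections 4 through 7 contain the proofs. Section 8 lists what remains open.

\section{Finding a gauge: the algorithm}

We may assume that $n$ is larger than any given constant. Put
$$P=nW/\varepsilon,\qquad L=\log P,\qquad N=n(n+1),\qquad \ell=\lceil\log_2(n+1)\rceil .$$
The notation $\Ot$ hides factors $L^{O(1)}$, and $C$ is an absolute constant that may change from line to line.

Draw $A_n$ with its $N$ black vertices at the points $(i,j)$, $0\le i\le n$, $0\le j\le n-1$, and its $N$ white vertices at the points $(i+\frac12,j+\frac12)$, $0\le i\le n-1$, $-1\le j\le n-1$. Call these sets $\cB$ and $\cW$. A white vertex is adjacent to the four (or two) black corners of the unit square around it. Let $K(w,b)$ be the weight of the edge $wb$, with a minus sign if $b$ is northeast of $w$. Each face has exactly one minus sign. Hence all nonzero terms of $\det K$ have the same sign, $Z=|\det K|$, and the edge $wb$ has probability $K(w,b)K^{-1}(b,w)$ \cite{Ka,Ke}.

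The algorithm begins by multiplying each weight by $1+z_e$, where the $z_e$ are independent and uniform in $[0,P^{-3}]$. (Only $\Ot(1)$ bits of each are ever read.) This changes the weight of each matching by a factor of at most $1+\varepsilon/4$. From now on $K$ is the perturbed matrix. Its nonzero entries have absolute values in $[1/P,P]$.

A \emph{gauge} is a vector $x\in\RR^{\cB}$. We extend it to the white vertices and rescale $K$ by setting
$$x_w=\max_{b\sim w}\bigl(x_b+\log|K(w,b)|\bigr),\qquad K_x(w,b)=e^{x_b-x_w}K(w,b).$$
The entries of $K_x$ then lie in $[-1,1]$.

A \emph{defect} is a pair $D=(S,T)$ with $S\subseteq\cB$, $T\subseteq\cW$ and $|S|=|T|$; this common size is written $|D|$. Let $K^D$ be $K$ with the columns $S$ and the rows $T$ deleted, and put
$$\lambda_D(x)=\log\left|\frac{\det K_x^D}{\det K_x}\right|
=\log\left|\frac{\det K^D}{\det K}\right|+\sum_{w\in T}x_w-\sum_{b\in S}x_b .$$
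By Jacobi's identity this is $\log|\det K_x^{-1}[S,T]|$. We measure the badness of a gauge by
$$f(x)=\max_D\bigl(\lambda_D(x)-\kappa|D|\bigr),$$
where $\kappa=CL$ is fixed in Lemma \ref{generic}. The function $f$ is convex, nonnegative, and unchanged by adding a constant to $x$. If $f(x)=0$, the entries of $K_x^{-1}$ are at most $e^\kappa=P^C$ in absolute value. Nested dissection (section 3.1) then finds $|\det K_x|$ and the numbers $K_x(w,b)K_x^{-1}(b,w)$ in time $\Ot(N^{6/5})$. So the theorem reduces to finding a zero of $f$.

We never evaluate $f$. Instead we \emph{probe} a gauge $y$, and receive a gauge $x'$, a vector $v\in\RR^{\cB}$ and a number $\nu\ge0$. On the event of Lemma \ref{generic}, a probe of any $y$ with $\|y\|_\infty\le P^{10}$ has the following properties with probability at least $1-P^{-5}$.
\begin{itemize}
\item[(P1)] $\|v\|_1\le2\nu$ and $\|x'-y\|_\infty=\Ot(1)$.
\item[(P2)] If $\nu<1/2$, then $f(x')=0$.
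\item[(P3)] If $\nu\ge1/3$, then $f(x)\ge f(x')+2\nu+\langle v,x-y\rangle$ for every gauge $x$.
\item[(P4)] The probe takes time $\Ot\bigl(N+(N\nu)^{3/5}\bigr)$.
\end{itemize}

A \emph{dyadic rectangle} $I$ is a product of two dyadic subintervals of $\{0,\dots,2^\ell-1\}$, and $\side(I)$ is the length of the longer one. There are $O(N)$ dyadic rectangles. Given coefficients $c=(c_I)$, let $\Theta c$ be the gauge $\sum_Ic_I1_I$. With $R=nL^C$ as in Lemma \ref{regular}, put
$$\cC=\Bigl\{c:\ \sum_I|c_I|\side(I)\le R^2/L\Bigr\},\qquad \tau=R^{-2/3},\qquad \beta=2(\ell+1)^2 .$$
Start with $x=0$, $c=0$, $a=1$, and repeat the following round.
\begin{enumerate}
\item Probe $y=(1-\tau)x+\tau\Theta c$. If $\nu<2/5$, output $x'$ and stop.
\item If $\nu>2\tau R^2$, replace $x$ by $x'$ and end the round.
\item Otherwise put $\bar a=a/(1-\tau)$ and $\gamma=\min\{1,\ 1/(\tau^2\beta^2\bar a\nu)\}$. Simultaneously replace
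$$x\ \text{ by }\ \frac{(1-\gamma)a\,x+\gamma\bar a\,x'}{(1-\gamma)a+\gamma\bar a},\qquad
a\ \text{ by }\ (1-\gamma)a+\gamma\bar a,$$
and $c$ by the point of $\cC$ nearest (in Euclidean norm) to $c-\gamma\tau\bar a\,\Theta^Tv$.
\end{enumerate}
The nearest point is found by sorting and soft thresholding, so apart from the probe a round takes time $\Ot(N)$.

\section{Probing a gauge: the algorithm}

\subsection{Planar linear algebra}

Let $H$ be a planar graph with $d$ vertices and degrees $\Ot(1)$. Consider matrices whose rows and columns are attached to vertices of $H$, with $\Ot(1)$ at each vertex. Call such a matrix \emph{local} if its norm is at most $\exp\Ot(1)$ and its entries vanish except between vertices at bounded distance. Call it \emph{tame} if it is presented as $EM^{-1}F$, with $E,M,F$ local and $\|M^{-1}\|\le\exp\Ot(1)$.

Sums and transposes of tame matrices are tame. So are products, and so are inverses whose norm is at most $\exp\Ot(1)$; for these two cases use the block matrices
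$$\begin{pmatrix}M_1&-F_1E_2\\0&M_2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}M&F\\-E&0\end{pmatrix}.$$

We use nested dissection in the following standard form. \emph{In time $\Ot(d^{6/5})$ one can compute $\log|\det M|$ and all entries of $EM^{-1}F$ between vertices at bounded distance, to $\Ot(1)$ bits. After that, one can apply $EM^{-1}F$ to a vector in time $\Ot(d)$.}

Indeed, $M^TM$ is local and positive definite, and every $k$-vertex subgraph of its graph has a balanced separator of size $\Ot(\sqrt k)$. Block elimination \cite{LRT} factors it, a backward pass gives the selected entries of the inverse \cite{ET}, and $\omega<12/5$ \cite{CWi}. The computation consists of $\Ot(1)$ layers of matrix products and inversions. The matrices inverted are principal submatrices of Schur complements of $M^TM$, so they are no worse conditioned than $M^TM$, and $\Ot(1)$ bits suffice.

Call a subspace of $\RR^m$, with cyclically ordered coordinates, \emph{positive} if its Pl\"ucker coordinates can all be made nonnegative by changing the signs of some coordinates of $\RR^m$. This does not depend on where the cyclic order starts. The following is proved in section 7.

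\begin{lemma}\label{compress}
Let $\Pi$ be the orthogonal projection onto a positive subspace of $\RR^m$, $m\le P^2$, given with error $\delta$, where $\log(1/\delta)=\Ot(1)$. In time $\Ot(m^2)$, with probability at least $1-P^{-10}$, one can find a noncrossing spanning tree on the $m$ coordinates and a tame matrix on this tree within $\delta P^{C}$ of $\Pi$.
\end{lemma}

\subsection{Cells}

For the rest of this section, and in section 6, we write $K$ for $K_y$. Put $\mu=e^{-L^3}$ and $\theta=\mu^3$.

A \emph{cell} $Q$ is a nonempty intersection of $\cB$ with a dyadic square. Its \emph{children} are the cells coming from the quarters of that square, and $\partial Q$ is the set of its points on its perimeter. A white vertex is \emph{inner} to $Q$ if it has four neighbors, all in $Q$. Consider the functions $F$ on $Q$ with $KF=0$ at the inner vertices. Let $U_Q$ be the space of their restrictions to $\partial Q$, and let $\Pi_Q$ be the orthogonal projection onto $U_Q$.

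The equation at an inner vertex gives the value at its northeast neighbor as a positive combination of the other three. So the values on the left and bottom sides of $Q$ are free, and they determine the rest as sums over paths in a planar acyclic network. By Lindstr\"om's lemma, $U_Q$ is the graph of a totally nonnegative matrix, and so it is positive (\cite{Po}; see the sign rule in section 7). If $Q$ is a single row or column, then $\Pi_Q$ is the identity and no tree is needed.

Working upward, we now mark some cells as \emph{sound}, compute $\Pi_Q$ for them, and apply Lemma \ref{compress}. Single points are sound. Suppose that all children of $Q$ are sound. Let $U$ be the direct sum of their spaces, with projection $\Pi$. Let $K_X$ consist of the rows of $K$ that are inner to $Q$ but to none of its children, and put $V=\{u\in U:K_Xu=0\}$. Then $Q$ is sound if it passes two tests:
$$\text{(T1)}\ \ K_X\Pi K_X^T\succeq\theta^2,\qquad\qquad
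\text{(T2)}\ \ \|u|_{\partial Q}\|\ge\theta\|u\|\ \text{ for all }u\in V .$$
Otherwise we say that $Q$ \emph{fails}. A cell with an unsound child is unsound, and is not tested.

Let $E$ be the coordinate projection onto $\partial Q$. We have
$$\Pi_V=\Pi-\Pi K_X^T(K_X\Pi K_X^T)^{-1}K_X\Pi,\qquad
Y=\Pi_V(\Pi_VE\Pi_V+1-\Pi_V)^{-1}\Pi_VE,\qquad \Pi_Q=EY .$$
Here $\Pi_V$ projects onto $V$, and $Y$ extends an element of $U_Q$ to an element of $V$. The tests say that the two matrices being inverted have least eigenvalue at least $\theta^2$. It is enough to decide this up to a factor $P^C$, which we do by adding $\theta^4$ to the diagonal and taking the trace of the inverse.

All these matrices are tame on the planar graph formed by the children's trees and the edges at $X$. This graph has $O(s)$ vertices if the square of $Q$ has side $s$. So we can write the matrices out column by column in time $\Ot(s^2)$, and the total for all cells is $\Ot(N)$. Each of the $\ell$ levels multiplies errors by at most $\theta^{-C}$. Thus $\Ot(1)$ bits suffice throughout, and we describe the computation as though it were exact.

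For a sound cell we now have two linear operations. Each has norm at most $M_0=\theta^{-C\ell^2}$, and each takes time $\Ot(N)$ in total over any family of disjoint cells.
\begin{itemize}
\item \emph{Extension.} An element of $U_Q$ extends to all of $Q$: apply $Y$ and recurse.
\item \emph{Solving.} Given $r$ on the inner vertices, we find some $F$ with $KF=r$ there: solve in the children, and then add the extension of $\Pi K_X^T(K_X\Pi K_X^T)^{-1}(r|_X-K_XF)$.
\end{itemize}

\subsection{The output of the probe}

The maximal sound cells partition $\cB$. Let $\Gamma$ be the union of their perimeters. From now on, $U\subseteq\RR^\Gamma$ is the direct sum of their spaces, $\Pi$ is its projection, and $X$ is the set of white vertices inner to none of them. The other white vertices are called inner. Put
$$\Psi u=(\mu u,\ K_Xu/\mu),\qquad \cG=\Psi U\subseteq\RR^{\Gamma\cup X},\qquad
\Xi=\Pi(\Pi\Psi^T\Psi\Pi+1-\Pi)^{-1}\Pi\Psi^T .$$
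Then $\Xi$ is tame, and $\Psi\Xi$ is the orthogonal projection onto $\cG$. Compute
$$p_b=(\Psi\Xi)(b,b)\quad(b\in\Gamma),\qquad p_w=1-(\Psi\Xi)(w,w)\quad(w\in X).$$
Let $b(w)$ be a neighbor of $w$ attaining the maximum in the definition of $y_w$.

Draw independent standard Gaussians $\xi_j$ for $j\in\Gamma\cup\cW$. Let $F_0$ be the extension of $\Xi(\xi|_{\Gamma\cup X})$ to $\cB$. Let $F_1$ be the result of solving with right-hand side $\xi$ at the inner vertices. With $\mu'=\mu^2/(M_0P^{10})$, the probe returns
$$\nu=\sum_bp_b,\qquad v=\sum_wp_w1_{b(w)}-\sum_bp_b1_b,\qquad x'=y+\log|F_0+\mu'F_1| .$$

\section{Perturbing the weights: the proof}

Let $D=(S,T)$ be a defect with $K^D$ invertible, and call the vertices of $S\cup(\cW\setminus T)$ its \emph{inputs}. For each vector $\xi$ on the inputs there is a unique $F\in\RR^\cB$ with $F=\xi$ on $S$ and $KF=\xi$ on $\cW\setminus T$. Define the \emph{response matrix} $G$ by
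$$F(b)=\sum_jG(b,j)\xi_j,\qquad (KF)(w)=\sum_jG(w,j)\xi_j .$$

\begin{lemma}\label{generic}
For a suitable $\kappa=CL$, the following holds with probability at least $1-1/P$ over the perturbation. Let $D=(S,T)$ be any defect with $K^D$ invertible. Let $s_j>0$ for $j\in S\cup\cW$, and for each vertex $i$ put $\sigma_i=\max_j|G(i,j)|s_j$, the maximum being over the inputs. Suppose that $\sigma_w\le s_w$ for $w\in T$, and that the logarithms of the $s_j$ and of the $\sigma_b$ $(b\in\cB)$ lie in $[-P^{20},P^{20}]$. Then every gauge $x$ with $|x_b-\log\sigma_b|\le20L$ for all $b$ satisfies
$$f(x)\le\log\left|\frac{\det K^D}{\det K}\right|+\sum_{w\in T}\log s_w-\sum_{b\in S}\log s_b+4\kappa|D| .$$
\end{lemma}

\begin{proof}
We first show that, with the stated probability, the following hold for all such $D$ and $s$, all choices of neighbors $b_w\sim w$, and all $I\subseteq\cB\setminus S$ and $J\subseteq\cW\setminus T$ of equal size $k$:
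\begin{align}
|\det G[I,J]|\prod_{w\in J}|K(w,b_w)|\sigma_{b_w}&\le P^{C(k+|D|)}\prod_{b\in I}\sigma_b,\label{g1}\\
\prod_{w\in T}|K(w,b_w)|\sigma_{b_w}&\le P^{C|D|}\prod_{w\in T}s_w.\label{g2}
\end{align}

Fix $D,I,J$ and the $b_w$, with $k\ge1$. Fix also an input vector $\xi$ and numbers $r_b>0$ for $b\in I$. Freeze all the perturbations except the $k$ variables $z_w$ on the edges $wb_w$, $w\in J$, and consider the map $\phi(z)=(F(b))_{b\in I}$. Differentiating $KF=\xi$ gives
$$\frac{\partial F(b)}{\partial z_w}=-\frac{G(b,w)K(w,b_w)F(b_w)}{1+z_w}.$$
By Cramer's rule, each coordinate of $\phi$ is a ratio of polynomials of degree at most $k$. By B\'ezout's theorem, each point has at most $k^k$ preimages at which the Jacobian is nonzero. The area formula therefore gives, for every $t>0$,
\begin{equation}\label{area}
\Pr\Bigl[\,|F(b)|\le r_b\text{ for all }b\in I,\ \text{ and }\ |\det\phi'|\ge t\prod_Ir_b\Bigr]\le\frac{(2kP^3)^k}{t}.
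\end{equation}

Now let each $r_b$ range over the powers $2^e$ with $|e|\le P^{21}$. Let $\xi$ range over the vectors with at most $k$ nonzero entries, each of them such a power times an integer in $[1,4N]$. For given $k$ and $|D|$, there are at most $P^{C(k+|D|)}$ choices of all the data. Taking $t=P^{C(k+|D|)}$ with a larger $C$, we find that with probability at least $1-1/(2P)$ none of the events in \eqref{area} occurs.

Assume this, and let $s$ be given. For $w\in J$, let $j_w$ be an input attaining the maximum in $\sigma_{b_w}$. At these inputs put $\xi_j=2^{e_j}m_j$, where $s_j/(8N)<2^{e_j}\le s_j/(4N)$ and $m_j\in\{1,\dots,4N\}$. Elsewhere put $\xi_j=0$. Changing $m_{j_w}$ by one changes $F(b_w)$ by more than $\sigma_{b_w}/(8N)$. So for random $m_j$, the inequality $|F(b_w)|\ge\sigma_{b_w}/(16N)$ fails with probability at most $1/(4N)$, and some choice satisfies it for all $w\in J$. Also $|F(b)|\le N\sigma_b$ for every $b$. Taking $r_b$ to be the least power of two that is at least $N\sigma_b$ gives \eqref{g1}.

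The proof of \eqref{g2} is the same, with $J=T$, $k=|D|$ and $\phi(z)=((KF)(w))_{w\in T}$. Here $F$ does not depend on the chosen variables. So $\phi'$ is diagonal with entries $K(w,b_w)F(b_w)/(1+z_w)$, while $|(KF)(w)|\le Ns_w$.

We now pass to the gauge $x$, and let $b_w$ attain the maximum in $x_w$. The response matrix of $K_x$ is $G_x(i,j)=G(i,j)e^{x_j-x_i}$. By \eqref{g1}, its $k\times k$ minors with black rows and white columns are at most $P^{C(k+|D|)}$ in absolute value; the rows in $S$ vanish in these columns. For $j\in S$ we have $\sigma_j=s_j$, so $|G_x(b,j)|\le P^{40}$. Each white row is a combination of at most four black rows, with coefficients in $[-1,1]$. By multilinearity and Laplace expansion, \emph{every} $k\times k$ minor of $G_x$ is therefore at most $e^{\kappa(k+|D|)}$ in absolute value, if $\kappa=CL$ is large enough.

The graph of $K_x$ is a subspace of $\RR^{\cB\cup\cW}$. For any defect $D'=(S',T')$, its Pl\"ucker coordinate at $S'\cup(\cW\setminus T')$ is $\pm\det K_x^{D'}$. The columns of $G_x$ form the basis of this subspace that is the identity on the inputs of $D$. Hence $\det K_x^{D'}/\det K_x^D$ is, up to sign, a minor of $G_x$ of order $|S'\setminus S|+|T\setminus T'|\le|D'|+|D|$. It follows that
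$$f(x)\le\lambda_D(x)+2\kappa|D| .$$
Finally, for $\kappa$ large enough, \eqref{g2} gives $\sum_Tx_w\le\sum_T\log s_w+\kappa|D|$, and $x_b\ge\log s_b-\kappa$ for $b\in S$.
\end{proof}

We assume the conclusion of the lemma from now on. Apply it with $D$ empty and all $s_j=1$. Then $\sigma_b\ge1/(4P)$ because $K^{-1}K=1$, and $\log\sigma_b\le CNL$ by Cramer's rule. We conclude that
$$x^*_b=\log\max_w|K^{-1}(b,w)|$$
satisfies $f(x^*)=0$, as the example suggested.

\section{Finding a gauge: the proof}

\subsection{The size of a good gauge}

\begin{lemma}\label{regular}
For a suitable $R=nL^C$, there is $c^*\in\cC$ with $\|c^*\|_2\le R$ and $f(\Theta c^*)=0$. Moreover $f(\Theta c)\le R^2$ for every $c\in\cC$.
\end{lemma}

\begin{proof}
We begin with the last claim. The rows of any $K_x$ have length at most $2$, so Hadamard's inequality gives $f(x)\le N\log2-\log|\det K_x|$. Bound the determinant below by the term of one matching. Each edge satisfies $-\log|K_x(w,b)|\le2L+\osc_wx$, where $\osc_w$ is the oscillation over the neighbors of $w$. Since $\sum_w\osc_w1_I\le C\side(I)$, we get $f(\Theta c)\le C(NL+R^2/L)\le R^2$.

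For the first claim, write $x$ for $x^*$. We use only two properties of it, valid for some $C_0=O(L)$.
\begin{itemize}
\item[(a)] In each unit square of $\cB$, the value at any corner is at most $C_0$ more than the largest of the other three.
\item[(b)] There is a perfect matching in which the partner $b$ of each white vertex $w$ satisfies $x_b\ge x_{b'}-C_0$ for all $b'\sim w$.
\end{itemize}
Property (a) follows from $KK^{-1}=1$ and $e^{x_b}\ge1/(4P)$. For (b), the edge probabilities form a doubly stochastic matrix, so by Birkhoff's theorem some matching has all its edge probabilities at least $N^{-2}$. Since the entries of $K_x^{-1}$ are bounded by $e^\kappa$, its edges satisfy $|K_x(w,b)|\ge e^{-\kappa}N^{-2}$, which gives (b).

\medskip\noindent\emph{Step 1: low sets fill rectangles.} Suppose $x\le t$ on a set $\Omega\subseteq\cB$ that is connected by horizontal and vertical steps, and whose bounding rectangle has width $g$ and height $h$. We claim that $x\le t+C_0(g+h)$ on this rectangle.

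Let $q\notin\Omega$ lie in the rectangle, and take a shortest path in $\Omega$ from the row of $q$ to the column of $q$. It lies in one quadrant at $q$ and cuts off a bounded part of that quadrant. By (a), we can step from $q$ into the quadrant, horizontally, vertically or diagonally, so that $x$ drops by at most $C_0$. We can continue in this way until we meet the path, which takes at most $g+h$ steps.

\medskip\noindent\emph{Step 2: low sets grow.} Fix $p\in\cB$ and put $\Omega_0=\{p\}$. Let $\Omega_{t+1}$ consist of all neighbors of the partners of the points of $\Omega_t$. These sets are connected and increasing, and $x\le x_p+C_0t$ on $\Omega_t$ by (b). Their widths $g_t$ and heights $h_t$ are at most $2t+1$.

Suppose $\Omega_{t+1}$ misses the top row of $\cB$. Send the partner of each point of $\Omega_t$ to its northeast neighbor. This is an injection into $\Omega_{t+1}$ that omits the leftmost point of each row, so
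$$|\Omega_{t+1}|\ge|\Omega_t|+h_{t+1}.$$
By symmetry the same holds if $\Omega_{t+1}$ misses the bottom row. If it misses both rows, the injection also omits the lowest point of each column, and $|\Omega_{t+1}|\ge|\Omega_t|+g_{t+1}$.

Now $|\Omega_t|\le g_th_t$. So if $\Omega_m$ misses the top or the bottom row, then up to time $m$ the height more than doubles every $2g_m$ steps. This and the corresponding argument for widths give
\begin{equation}\label{grow}
m<2\ell g_m\ \text{ if $\Omega_m$ misses one of these rows},\qquad
m<2\ell h_m\ \text{ if it misses both}.
\end{equation}

In particular, for $m=2\ell(n+1)$ the set $\Omega_m$ joins top to bottom. In the other direction, put $\Omega'_0=\{q\}$, and let $\Omega'_{t+1}$ consist of the partners of all neighbors of $\Omega'_t$. These sets are increasing and connected by king's moves, and $x\ge x_q-C_0t$ on $\Omega'_t$. If $\Omega'_t$ misses the last column, its neighbors include the northeast neighbor of each of its points and the southeast neighbor of the lowest point in each of its columns. So its size grows by at least its width. The same is true if it misses the first column. As before, the width then more than doubles every $2n$ steps, so $\Omega'_m$ joins left to right and meets $\Omega_m$. Thus $x_q-x_p\le2C_0m$ for all $p,q$. After adding a constant to $x$ we have
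$$0\le x\le\Lambda n,\qquad\text{where }\Lambda=CC_0\ell .$$

\medskip\noindent\emph{Step 3: approximation at scale $s$.} Let $s_0$ be the largest power of two with $4\ell s_0+1<n$, and let $s\le s_0$ be a power of two. Take $m=2\ell s$ in \eqref{grow}. Then $g_m>s$, and either $h_m>s$ or $\Omega_m$ reaches the top or the bottom. In each case, the bounding rectangle of $\Omega_m$ contains a corner of the cell $Q$ of scale $s$ that contains $p$. By Step 1, $x\le x_p+\Lambda s$ on the rectangle spanned by $p$ and this corner.

For each corner of $Q$, take the maximum of $x$ over the two segments that run along the sides of $Q$ from that corner to the row and to the column of $p$. Let $x^{(s)}_p$ be the least of these four maxima. The previous paragraph bounds $x^{(s)}_p$ from above, and Step 1 bounds it from below, so
$$|x^{(s)}-x|\le\Lambda s,\qquad x^{(1)}=x .$$
Within $Q$, each set $\{x^{(s)}\le t\}$ is a union of at most four rectangles, each containing a corner of $Q$.

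It follows that, within a cell, $x^{(s)}$ rises and then falls along each row. So along a whole row of $\cB$, the function $x^{(s/2)}$ has $O(n/s)$ monotone runs. Comparing it with $x^{(s)}$ at the ends of these runs, we see that its total variation exceeds that of $x^{(s)}$ by at most $O(\Lambda n)$. The variation of $x^{(s_0)}$ is $O(\Lambda n\cdot n/s_0)$. Hence $x$ has variation $\Ot(n)$ along every row, and likewise along every column. If $\osc(Q)$ is the oscillation of $x$ on $\partial Q$, then
\begin{equation}\label{oscsum}
\sum_{Q\text{ of scale }s}\osc(Q)=\Ot(n^2/s).
\end{equation}

\medskip\noindent\emph{Step 4: the coefficients.} On $Q$, the values of $x^{(s)}$ are values of $x$ on $\partial Q$. Summing over level sets shows that $x^{(s)}$ is, on $Q$, a constant plus a combination of indicators of rectangles with total absolute coefficient $O(\osc(Q))$. The difference $\Delta=x^{(s/2)}-x^{(s)}$ is bounded by $2\Lambda s$. So on $Q$ it is a combination of indicators of rectangles with total absolute coefficient
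$$V_Q=O\Bigl(\Lambda s+\osc(Q)+\sum_{\text{children }Q'}\osc(Q')\Bigr),$$
and $\sum_QV_Q=\Ot(n^2/s)$ by \eqref{oscsum}.

Extend $\Delta$ by zero to the dyadic square of $Q$, and expand it in the product Haar basis, normalized to take the values $0,\pm1$. Each coefficient is an average of $\pm\Delta$, so it is at most $2\Lambda s$ in absolute value. The indicator of a rectangle has $O(\ell^2)$ nonzero coefficients, all in $[-1,1]$, so the coefficients of $\Delta$ have absolute sum $O(\ell^2V_Q)$. Each Haar function is a signed sum of at most four indicators of dyadic rectangles of side at most $s$, and each rectangle arises from at most four Haar functions. Summing over $Q$, we obtain $\Delta=\Theta c$ with
$$\sum_Ic_I^2=\Ot(n^2),\qquad \sum_I|c_I|\side(I)=\Ot(n^2).$$
The same bounds hold for $x^{(s_0)}$, which is bounded by $\Lambda n$ and involves $O(\ell^2)$ cells. Adding these at most $\ell+1$ coefficient vectors gives $c^*$ with $\Theta c^*=x$.
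\end{proof}

\subsection{The number of rounds}

We now deduce the theorem from (P1)--(P4). The potential
$$\mathcal E=a\,f(x)+\tfrac12\|c-c^*\|_2^2$$
is nonnegative, and initially it is at most $2R^2$. We always have $a\ge1$, and $\nu\ge1/3$ in every round but the last. We use (P3) with $\nu$ in place of $2\nu$; the surplus absorbs rounding errors.

If step 2 is taken, convexity gives $f(y)\le f(x)+\tau R^2\le f(x)+\nu/2$, and (P3) at the point $y$ gives $f(x')\le f(y)-\nu$. So $\mathcal E$ drops by at least $\nu/2$. There are at most $2/\tau$ such rounds, and their values of $\nu$ add up to at most $4R^2$.

Suppose step 3 is taken, and put $g=\Theta^Tv$. Each point lies in $(\ell+1)^2$ dyadic rectangles, so $\|g\|_2\le\beta\nu$. Apply (P3) at the point $(1-\tau)x+\tau\Theta c^*$, where $f$ is at most $(1-\tau)f(x)$, and multiply by $\bar a$:
$$\bar af(x')\le af(x)-\bar a\nu+\tau\bar a\langle g,c-c^*\rangle .$$
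By convexity, the first term of $\mathcal E$ changes by at most $-\gamma\bar a\nu+\gamma\tau\bar a\langle g,c-c^*\rangle$. Projection onto $\cC$ does not increase the distance to $c^*$, so the second term changes by at most $-\gamma\tau\bar a\langle g,c-c^*\rangle+\frac12(\gamma\tau\bar a\beta\nu)^2$. By the choice of $\gamma$, the potential drops by at least $\gamma\bar a\nu/2$. There are two cases.
\begin{itemize}
\item If $\gamma<1$, the drop is at least $1/(2\tau^2\beta^2)$. This happens at most $4R^2\tau^2\beta^2$ times.
\item If $\gamma=1$, the drop is at least $a/6$, so $a\le12R^2$, and $a$ is then divided by $1-\tau$. This happens $O(\tau^{-1}\log R)$ times.
\end{itemize}

Since $\tau=R^{-2/3}$, the algorithm stops after $m=\Ot(n^{2/3})$ rounds, and by (P2) it outputs a zero of $f$. By (P1) and the definition of $\cC$, every probed gauge has $\|y\|_\infty=\Ot(n^2)\le P^{10}$. The total probability of failure is at most $1/P+mP^{-5}\le\varepsilon$.

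Each round that does not take step 2 has $\nu\le2\tau R^2$, so $\sum\nu=\Ot(n^2)$ over all rounds. By (P4) and concavity, the total time is
$$\Ot\bigl(mN+m^{2/5}(Nn^2)^{3/5}\bigr)=\Ot\bigl(n^{8/3}+n^{4/15+12/5}\bigr)=\Ot(n^{8/3}).$$
We abort any run that exceeds this bound. It remains to prove (P1)--(P4) and Lemma \ref{compress}.

\section{Probing a gauge: the proof}

The columns of $K^{-1}$ indexed by $X$ form a basis of the functions that satisfy all the inner equations. So the Pl\"ucker coordinate of $\cG$ at $S\cup(X\setminus T)$ is proportional to $\pm\mu^{2|S|}\det K^{-1}[S,T]$. Choose a random defect $D=(S,T)$, with $S\subseteq\Gamma$ and $T\subseteq X$, according to
\begin{equation}\label{law}
\Pr(D)=\mu^{4|D|}e^{2\lambda_D(y)-2\Phi},
\end{equation}
where $\Phi$ is a normalizing constant. By the Cauchy--Binet formula, $S\cup(X\setminus T)$ is the determinantal process whose kernel is the projection onto $\cG$. Thus $p_b=\Pr(b\in S)$ and $p_w=\Pr(w\in T)$, and
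$$\nu=\mathbb E|D|=\sum_bp_b=\sum_wp_w .$$
In particular $\|v\|_1\le2\nu$.

\medskip\noindent\emph{The running time.} Suppose $k$ cells fail. They are disjoint, and their children are maximal sound cells. Put $\theta'=\theta P^C$, so that $\theta'/\mu^2$ is tiny.

If $Q$ fails (T1), there is a unit vector $g$, supported on the vertices of $X$ inner to $Q$, with $|\langle g,K_Xu\rangle|\le\theta'\|u\|$ for all $u\in U$. The projection of $g$ onto $\cG$ has length at most $\theta'/\mu^2$. So the $p_w$ on the support of $g$ add up to at least $1/2$.

If $Q$ fails (T2), take a unit vector $u$ violating the test and extend it by zero. It lies in $U$, and $\|K_Xu\|\le4\theta'$. The vector $(u,K_Xu/\mu^2)$ lies in $\cG$ and is almost entirely supported on $Q$. So the $p_b$ with $b\in Q$ add up to at least $1/2$.

Therefore $k\le4\nu$. Every unsound cell contains a failed cell, so there are at most $\min(4k+1,\,CN/s^2)$ maximal sound cells of scale $s$. Multiplying by $4s$ and summing over scales gives $|\Gamma|+|X|=O(\sqrt{N(1+\nu)})$. Section 3.1 now gives (P4).

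\medskip\noindent\emph{The new gauge.} Let $D_0=(S_0,T_0)$ be a most likely defect under \eqref{law}, and let $G$ be its response matrix. Put
$$s_j=1/\mu\ \ (j\in S_0),\qquad s_j=\mu\ \ (j\in X),\qquad s_j=\mu'\ \ (j\text{ inner}).$$
We check the hypotheses of Lemma \ref{generic}.

Call the inputs in $S_0\cup(X\setminus T_0)$ \emph{outer}. For outer $j$, the functions $s_jG(\cdot,j)$ satisfy the inner equations. Restricted to $\Gamma$ and mapped by $\Psi$, they give the basis of $\cG$ that is the identity on the outer inputs. By the choice of $D_0$, the entries of this basis lie in $[-1,1]$, so its singular values lie in $[1,P^2]$. This has two consequences. First, $|G(w,j)|s_j\le\mu$ for $w\in T_0$ and outer $j$. Second, if $\alpha_b$ is the Euclidean length of $(G(b,j)s_j)_{j\text{ outer}}$, then $F_0(b)$ has standard deviation in $[P^{-2}\alpha_b,\alpha_b]$.

For inner $j$, let $F^{(j)}$ be the result of solving with right-hand side $1_j$; its norm is at most $M_0$. Then $G(\cdot,j)-F^{(j)}$ satisfies the inner equations, so it is a combination of the outer columns of $G$, with coefficients at most $4M_0$ in absolute value. By the choice of $\mu'$, we get $|G(w,j)|\mu'\le\mu$ for $w\in T_0$. We also get that the vectors $(\mu'G(b,j))_{j\text{ inner}}$ and $(\mu'F^{(j)}(b))_{j\text{ inner}}$ are at distance at most $\alpha_b$.

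So $\sigma_w\le s_w$ on $T_0$, and the standard deviation of the Gaussian $F_0(b)+\mu'F_1(b)$ is within a factor $P^4$ of $\sigma_b$. With probability at least $1-P^{-7}$, therefore, $|x'_b-y_b-\log\sigma_b|\le20L$ for all $b$. Furthermore $\mu'/4\le\sigma_b\le\exp\Ot(1)$. The lower bound holds because $\sum_{w\notin T_0}G(b,w)K(w,b)=1$ for $b\notin S_0$, and the upper bound because $\Xi$, extension and solving have norm $\exp\Ot(1)$. This completes (P1).

Apply Lemma \ref{generic} to the perturbed matrix in its original gauge, with the scales $s_je^{y_j}$. It gives
\begin{equation}\label{upper}
f(x')\le\lambda_{D_0}(y)+2|D_0|\log\mu+4\kappa|D_0|\le\Phi+4\kappa|D_0| .
\end{equation}
If $\nu<1/2$, the empty defect has probability more than $1/2$. Then $D_0$ is empty and the middle expression is $0$, which proves (P2).

\medskip\noindent\emph{The inequality.} Now let $\nu\ge1/3$, and let $\mathcal H$ be the entropy of the law \eqref{law}. Since $\sum_D(2N^2)^{-|D|}\le2$, we have $\mathcal H\le\log2+\nu\log(2N^2)\le C\nu L$. If $k=|D_0|\ge1$, Hadamard's inequality for the kernel and the inequality of means give
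$$e^{-\mathcal H}\le\Pr(D_0)\le\prod_{b\in S_0}p_b\le(\nu/k)^k .$$
Hence $|D_0|\le\max(e\nu,\mathcal H)\le C\nu L$.

For any gauge $x$ we have $x_w-y_w\ge x_{b(w)}-y_{b(w)}$. Averaging $f(x)\ge\lambda_D(x)-\kappa|D|$ over \eqref{law}, we get
\begin{align*}
f(x)&\ge\mathbb E\lambda_D(y)-\kappa\nu+\langle v,x-y\rangle\\
&=\Phi-\tfrac12\mathcal H+2\nu\log(1/\mu)-\kappa\nu+\langle v,x-y\rangle .
\end{align*}
Together with \eqref{upper}, this gives
$$f(x)-f(x')-\langle v,x-y\rangle\ge\nu(2L^3-CL^2)\ge2\nu,$$
which is (P3).

\section{Compressing a cell: the proof}

The low ranks come from Dodgson condensation, the bilinear relation that also lies behind shuffling. We use two further classical facts \cite{FJ}. Totally nonnegative matrices are limits of totally positive ones. They also satisfy Fischer's inequality $\det M\le\det M[I,I]\det M[I^c,I^c]$ for every index set $I$.

\begin{lemma}\label{cross}
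There is an absolute constant $c>0$ with the following property. Let $k\ge4$, and let $\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$ be a matrix with $k\times k$ blocks, all of whose minors lie in $[0,1]$. Then $\det M_{12}\det M_{21}\le e^{-ck^2}$.
\end{lemma}

\begin{proof}
For any matrix, let $E_m(p,q)$ be the contiguous $m\times m$ minor with last row $p$ and last column $q$, and put $E_0=1$. Condensation says that
\begin{equation}\label{dodgson}
E_m(p,q)E_m(p-1,q-1)=E_m(p-1,q)E_m(p,q-1)+E_{m+1}(p,q)E_{m-1}(p-1,q-1).
\end{equation}
For a totally positive $2m\times2m$ matrix, drop the last term and multiply over $m<p,q\le2m$. This shows that the product of the determinants of the two diagonal blocks is at least the product for the two off-diagonal blocks. By continuity, the same holds for totally nonnegative matrices.

Write $\det M_{12}\det M_{21}=e^{-u}$; we may assume $u$ is finite. For $|I|=|J|$, the inequality just proved and Fischer's inequality give
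$$\det M_{11}[I,J]\ge\det M_{11}[I,J]\det M_{22}[J,I]\ge\det M_{12}[I,I]\det M_{21}[J,J]\ge e^{-u}.$$
So, for the matrix $M_{11}$, the numbers $u_m(p,q)=-\log E_m(p,q)$ all lie in $[0,u]$. By \eqref{dodgson}, $e^{-\alpha}+e^{-\alpha'}=1$, and hence $\alpha+\alpha'\ge\log4$, where
\begin{align*}
\alpha&=u_m(p-1,q)+u_m(p,q-1)-u_m(p,q)-u_m(p-1,q-1),\\
\alpha'&=u_{m+1}(p,q)+u_{m-1}(p-1,q-1)-u_m(p,q)-u_m(p-1,q-1).
\end{align*}

Put $h=\lfloor k/2\rfloor$ and $g(m)=\max(0,m(h-m))$. Sum $g(m)(\alpha+\alpha')$ over $0<m<h$ and $h<p,q\le2h$. The result is at least a constant times $h^5$. For each $m$, the sum of $\alpha$ telescopes to four terms, so the $\alpha$ part is $O(h^3u)$. The $\alpha'$ part equals
$$\sum_{m=0}^h\sum_{p,q}\Bigl[(g(m-1)-g(m))\,u_m(p,q)+(g(m+1)-g(m))\,u_m(p-1,q-1)\Bigr].$$
Replacing $u_m(p-1,q-1)$ by $u_m(p,q)$ changes only boundary terms, at a total cost of $O(h^3u)$. What remains is also $O(h^3u)$, because the second differences of $g$ have absolute sum $O(h)$. Hence $u\ge ck^2$.
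\end{proof}

The \emph{$\delta$-rank} of a matrix is the number of its singular values that exceed $\delta$. An \emph{arc} is a cyclic interval of coordinates, possibly empty.

\begin{lemma}\label{cut}
Let $\Pi$ be the projection onto a positive subspace of $\RR^m$, let $0<\delta<1$, and let $V$ be a set of coordinates. There is an arc $I$ such that $I$ and $I^c$ each contain at least $\lfloor|V|/4\rfloor$ points of $V$, and $\Pi[I,I^c]$ has $\delta$-rank $O(\log m\,\log(m/\delta))$.
\end{lemma}

\begin{proof}
Choose a largest Pl\"ucker coordinate, and call its indices \emph{sources} and the others \emph{sinks}. The subspace is the graph of a matrix $M$, with rows indexed by sources and columns by sinks. Up to sign, the minors of $M$ are ratios of Pl\"ucker coordinates, so they lie in $[-1,1]$.

For a minor of order $r$ in which all the sources precede all the sinks, Laplace expansion shows that the sign is $(-1)^{r(r-1)/2}$ times a product of signs attached to the individual rows and columns. So a submatrix whose sources and sinks lie in two disjoint arcs becomes totally nonnegative when we change the signs of some rows and columns and reverse the order of the columns.

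Pad $M$ with zeros to an $m\times m$ matrix, and put $Y=M+M^T$. Let $\delta'=\delta/(C\log m)$ and $k=\lceil C\log(m/\delta')\rceil$. Call a pair of disjoint arcs \emph{heavy} if the block of $Y$ between them has $\delta'$-rank at least $2k$. In that case, $M$ has a $k\times k$ minor of absolute value at least $(\delta'/m)^k$, with sources in one of the arcs and sinks in the other.

\emph{Heavy pairs do not cross.} Otherwise there are disjoint arcs $I_1,I_2,I_3,I_4$ in cyclic order with, after rotating the labels, such minors from $I_1$ to $I_3$ and from $I_2$ to $I_4$. Once the columns are reversed, these are the off-diagonal blocks of a matrix as in Lemma \ref{cross}. This gives $(\delta'/m)^{2k}\le e^{-ck^2}$, which is false for our $k$.

Divide the circle into four arcs, each with at least $\lfloor|V|/4\rfloor$ points of $V$. Name them $A,E,B,F$ in cyclic order, so that the pair $A,B$ is not heavy. We will shrink $E$ and $F$.

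Halve them, to get six arcs $A,E_1,E_2,B,F_1,F_2$, which we regard as the vertices of a hexagon. The heavy diagonals other than $AB$ do not cross, so they extend to a triangulation. If this contains $AB$, flip that diagonal. Now some diagonal $E_iF_j$ of the triangulation crosses $AB$, and it crosses no other heavy pair. Take $E_i,F_j$ as the new $E,F$, and take the two arcs between them as the new $A,B$. The new block $Y[A,B]$ consists of the old one and at most three blocks that are not heavy.

After $O(\log m)$ steps, $E$ and $F$ have at most one point each. Put $I=F\cup A\cup E$. Then a change of norm at most $\delta/2$ in $M$ makes the blocks $M[I,I^c]$ and $M[I^c,I]$ have total rank $\rho=O(k\log m)$. The graph of the changed matrix contains, with codimension at most $\rho$, the direct sum of a subspace of $\RR^I$ and a subspace of $\RR^{I^c}$. So the $(I,I^c)$ block of its projection has rank at most $\rho$. This projection is within $\delta$ of $\Pi$.
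\end{proof}

\begin{proof}[Proof of Lemma \ref{compress}]
Let $r=\Ot(1)$ exceed the rank bound in Lemma \ref{cut}, and draw two Gaussian $m\times r$ matrices $G_1,G_2$. Using two-dimensional prefix sums, we can form the $r\times r$ matrices
$$G_1[I,\cdot]^T\,\Pi[I,I^c]\,G_2[I^c,\cdot]$$
for all arcs $I$ in time $\Ot(m^2)$. A Gaussian $r\times r$ matrix has least singular value below $t$ with probability $O(t\sqrt r)$ \cite{SST}. Apply this once on each side, together with the obvious bounds on the norms of $G_1$ and $G_2$. With probability at least $1-P^{-11}$, the least singular value of each of these small matrices is within a factor $P^C$ of the $r$th singular value of $\Pi[I,I^c]$. So we can make a list of arcs that includes all those with $\delta$-rank less than $r$, and includes only arcs with $\delta P^C$-rank less than $r$.

Start with the set $V$ of all coordinates, and split it recursively into $V_1=V\cap I$ and $V_2=V\setminus I$, using a listed arc $I$ that is balanced as in Lemma \ref{cut}. Sets with fewer than eight points are split by any arc. Prefix sums over the list tell us which pairs of gaps of $V$ contain the ends of a listed arc, so a split is found in time $\Ot(|V|^2)$. The recursion has depth $O(\log m)$.

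Every off-diagonal entry of $\Pi$ lies in exactly one block $\Pi[V_1,V_2]$ or its transpose. The randomized range finder \cite{HMT} approximates each such block within $\delta P^C$ by a product of two bounded matrices with inner dimension $\Ot(1)$. It takes time $\Ot(|V|^2)$ and fails with probability at most $P^{-14}$.

For each split, add an edge joining a point of $V_1$ to a point of $V_2$ that is next to it in the cyclic order of $V$. If the points are placed on a circle, $V_1$ and $V_2$ have disjoint convex hulls, and this edge is a side of the convex hull of $V$. So the edges form a noncrossing spanning tree of degree $O(\log m)$, in which every set $V$ of the recursion is connected.

To apply one low-rank block to a vector, we add up $\Ot(1)$ linear forms along the subtree on $V$ toward a root, and then copy the totals back along the subtree. The partial sums and copies satisfy a local unitriangular system whose inverse has entries $0$ and $1$. Each vertex belongs to $O(\log m)$ sets $V$. These systems, together with the diagonal of $\Pi$, give the required tame matrix.
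\end{proof}

This completes the proof of the theorem.

\section{Last thoughts}

\begin{description}
\item[1.] We have not beaten the cubic bound for the third problem of \cite{Pr}, random generation. Wilson's method conditions on about $n$ edges in turn, and we cannot show that our gauge stays good along the way. One would like a gauge that bounds the two-monomer correlations as well as the entries of $K^{-1}$.

\item[2.] The natural goal is $n^{2+o(1)}$. The probes already have nearly linear average cost, so the remaining factor is the number of rounds. For general convex functions the exponent $2/3$ is optimal for ball oracles \cite{C1}. Further progress will probably have to use more about $f$ than convexity.

\item[3.] Zero weights are not covered, although $W$ may be as large as $\exp(n^{o(1)})$ without changing the exponent. Lemma \ref{regular} uses the shape of the Aztec diamond and the presence of all its edges. An analogue of it for other regions is the main thing needed to extend the theorem to them.

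\item[4.] The algorithm relies on fast matrix multiplication and carries many logarithmic factors. For diamonds of practical size, shuffling remains the method to use.
\end{description}

\end{document}
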